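\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{COR}{Main Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\rest}{\restriction}
\newcommand{\sH}{\overline{H}}

\title[Additivity and strong shape invariance]{Additivity and strong shape invariance are incompatible in Euclidean space}
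\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marde\v{s}i\'{c} and Prasolov showed in 1988 that, under the continuum hypothesis, strong homology is not additive on the subsets of Euclidean space. Their obstructions, the derived limits $\mathrm{lim}^n\A$, are now known to vanish consistently. Bergfalk and Lambie-Hanson have asked whether strong homology can be additive on all metric spaces, and on which classes of spaces any homology theory can be both additive and strong shape invariant. We prove in \textsf{ZFC} that no nontrivial homology theory has both properties on the subsets of $\R^4$. Any Bernstein set is a witness: all of its points define the same strong shape morphism, yet every nontrivial additive theory tells them apart. We also prove in \textsf{ZFC} that the additivity of strong homology already fails for a sum of countably many copies of one set of reals. There the vanishing of $\mathrm{lim}^1\A$ is itself the source of a nonzero $\mathrm{lim}^2$.
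\end{abstract}

\subjclass[2020]{03E75, 55N07, 55N40, 55P55}

\keywords{Strong homology, additivity, strong shape, derived limit, Bernstein set, nontrivial coherence}

\maketitle

\section{Introduction}

The derived limits $\mathrm{lim}^n\A$ entered set theory as obstructions to a topological property. Strong homology is the standard strong shape invariant extension of Steenrod homology beyond compact metric spaces, and in \cite{mp} Marde\v{s}i\'{c} and Prasolov asked whether it satisfies Milnor's additivity axiom \cite{milnor}. They proved that additivity on the closed subsets of Euclidean spaces requires the groups $\mathrm{lim}^n\A$ $(n>0)$ to vanish, and that the continuum hypothesis makes the first of them nonzero.

This obstruction turned out to be removable. Bergfalk and Lambie-Hanson \cite{svhdl} forced all of these groups to vanish, starting from a weakly compact cardinal. Bannister, Bergfalk, and Moore \cite{bbm} showed that strong homology is additive on the locally compact separable metric spaces in the resulting model. Bergfalk, Hru\v{s}\'{a}k, and Lambie-Hanson \cite{bhlh} then obtained the vanishing by adding $\beth_\omega$ Cohen reals. Bannister recovered the additivity statement in their model \cite{ban1}, and later proved it equivalent to the vanishing \cite{ban2}.

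In the other direction, there are \textsf{ZFC} counterexamples to additivity due to Prasolov \cite{prasolov} and to Bergfalk and Lambie-Hanson \cite{blh}, but they are not metrizable. (For the related property of having compact supports, separable metric counterexamples due to Lisica are reported in \cite[\S 1]{bbm}.) The problem of how far the positive results extend was raised in \cite[\S 6]{b1}. It appears in \cite[\S 7]{svhdl} in the following two forms, of which the first is a part of Question 7.2 there.
\begin{enumerate}
\item Is it consistent that strong homology is additive on metric spaces?
\item On which classes of spaces can some homology theory be both additive and strong shape invariant?
\end{enumerate}
Our main result answers the first question, and shows that a class as in the second cannot contain all subsets of $\R^4$. Like all of our theorems, it is proved in \textsf{ZFC}.

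\begin{THM}
No nontrivial homology theory on the subsets of $\R^4$ is both additive and strong shape invariant. More precisely, let $x$ and $x'$ be distinct points of a Bernstein set $X\subseteq\R^4$, viewed as maps $\pt\to X$. Then
\begin{enumerate}
\item $x$ and $x'$ determine the same strong shape morphism, and
\item $x$ and $x'$ induce different homomorphisms $h_0(\pt)\to h_0(X)$ for every nontrivial additive homology theory $h$.
\end{enumerate}
\end{THM}

Here a homology theory need only satisfy the exactness and excision axioms, so generalized theories are included. Invariance means that the theory factors through the strong shape category, as strong homology does. Definition \ref{def:theory} has the details.

\begin{COR}
In no model of \textsf{ZFC} is strong homology additive on the finite-dimensional separable metric spaces.
\end{COR}

For strong homology itself we can descend to the real line, and we can name the sum at which additivity fails. Write $X\times\omega$ for the topological sum of countably many copies of $X$, and $\A[G]$ for the version of $\A$ with coefficients in $G$.

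\begin{theorem}\label{thm:line}
Let $G$ be a nonzero abelian group. Let $s=1$ if $\mathrm{lim}^1\A[G]\neq 0$, and let $s=2$ otherwise. For every $k\geq 0$ there is a bounded set $X\subseteq\R^{k+1}$ for which the natural map
\[
\bigoplus_{\omega}\sH_{k-s}(X;G)\longrightarrow\sH_{k-s}(X\times\omega;G)
\]
is not surjective.
\end{theorem}

Thus additivity fails on the subsets of $\R$ in degree $-1$ or $-2$, and on the subsets of $\R^{p+3}$ in each degree $p\geq -1$. This is the conclusion of \cite{mp} without the continuum hypothesis. The price is local compactness, and by \cite{bbm,ban1} that price must be paid.

The proof of the Main Theorem has two independent halves.
\begin{itemize}
\item Additivity forces a homology class of $X\subseteq\R^N$ to vanish near each point outside $X$. If the compact subsets of $X$ are countable, an induction on dimension shows that the class vanishes along some sphere separating $x$ from $x'$.
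\item Each neighborhood of a Bernstein set omits only countably many points. We construct a family of paths from $x$ to $x'$, filtered by $\omega_1$, whose tails are contractible and eventually avoid any countable set. It yields a coherent homotopy.
\end{itemize}
The second half explains why the method of \cite{svhdl,bhlh} cannot help here. That method enlarges the continuum in order to escape the combinatorics of the cardinals $\aleph_n$. Our homotopy is governed by $\omega_1$ whatever the size of the continuum.

Section \ref{sec:prelim} collects definitions and standard facts. Sections \ref{sec:separating} and \ref{sec:joining} contain the two halves of the main argument. The latter section also draws consequences for Steenrod--Sitnikov homology and for condensed cohomology. Section \ref{sec:line} proves Theorem \ref{thm:line} and may be read directly after Section \ref{sec:prelim}. Section \ref{sec:conclusion} lists some questions.

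\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}
A subset of $\R^N$ or of $2^\omega$ is a \emph{Bernstein set} if neither it nor its complement contains an uncountable compact set. Such sets exist by the axiom of choice. A partial order $\Lambda$ is \emph{cofinite} if each element has finitely many predecessors. We write $|\Lambda|$ for its order complex, whose simplices are the finite nonempty chains in $\Lambda$, with the weak topology. For functions with a common domain, $\varphi=^*\psi$ means that they differ in only finitely many places. If $a\subseteq\omega\times D$, then the $n^{\mathrm{th}}$ \emph{column} of $a$ is $a(n)=\{t\mid (n,t)\in a\}$.

\subsection{Homology theories}

\begin{definition}\label{def:theory}
Consider the category of pairs $(X,A)$, with $X\subseteq\R^N$ and $A$ closed in $X$, and of continuous maps of pairs. A \emph{homology theory on the subsets of $\R^N$} is a sequence of functors $h_q$ $(q\in\Z)$ from this category to abelian groups, with natural boundary maps, satisfying the exactness and excision axioms of \cite{es}. Excision is required only for open subsets of $X$ whose closures lie in the interior of $A$. The theory is
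\begin{itemize}
\item \emph{nontrivial} if $h_0(\pt)\neq 0$;
\item \emph{additive} if $\bigoplus_{n} h_q(X_n)\to h_q(X)$ is an isomorphism whenever $q\geq 0$ and $X$ is partitioned into relatively open sets $X_n$ $(n<\omega)$;
\item \emph{strong shape invariant} if each functor $X\mapsto h_q(X)$ factors through the strong shape category.
\end{itemize}
\end{definition}

We use the following consequences of the axioms \cite[Chapter I]{es}. Triples have exact sequences, and a partition of $X$ into finitely many clopen sets splits $h_q(X)$ as a direct sum. Call closed sets $C,D\subseteq X$ \emph{excisive} if $C\setminus D$ and $D\setminus C$ have disjoint closures in $X$. For such sets there are natural Mayer--Vietoris sequences
\begin{gather}
\cdots\to h_q(C\cap D)\to h_q(C)\oplus h_q(D)\to h_q(C\cup D)\to h_{q-1}(C\cap D)\to\cdots,\label{mv1}\\
\cdots\to h_{q+1}(X,C\cup D)\to h_q(X,C\cap D)\to h_q(X,C)\oplus h_q(X,D)\to\cdots.\label{mv2}
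\end{gather}

\subsection{Strong shape and strong homology}
Let $X$ be metrizable, and let $p_\lambda:X\to P_\lambda$ be compatible maps into an inverse system $(P_\lambda,p_{\lambda\mu},\Lambda)$ of metrizable ANRs over a directed set. These maps form a \emph{resolution} of $X$ whenever the following hold \cite[Chapter 6]{ssh}.
\begin{enumerate}
\item[(R1)] Every open cover of $X$ is refined by the pullback of an open cover of some $P_\lambda$.
\item[(R2)] For each $\lambda$ and open $V\supseteq p_\lambda(X)$, some $p_{\lambda\mu}$ has its image in $V$.
\end{enumerate}
For example, a subset of a metrizable ANR is resolved by its open neighborhoods.

Strong shape morphisms are coherent homotopy classes of coherent maps between cofinite resolutions. We need two instances of this.

\begin{fact}[{\cite[Chapters 1, 4, 7, and 8]{ssh}}]\label{fact:shape}
Let $\Lambda$ be directed and cofinite.
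\begin{enumerate}
\item Suppose that $X\subseteq\R^N$ is resolved by an inclusion system $(U_\lambda)_{\lambda\in\Lambda}$ of open neighborhoods, and let $x,x'\in X$. Suppose that $H:|\Lambda|\times[0,1]\to\R^N$ is a homotopy from the constant map $x$ to the constant map $x'$, with $H(\sigma\times[0,1])\subseteq U_{\min\sigma}$ for each simplex $\sigma$. Then $x$ and $x'$ determine the same strong shape morphism $\pt\to X$.
\item Suppose that $\Lambda$-indexed resolutions of two spaces are connected by a zigzag of level maps of inverse systems of spaces, each of which is a homotopy equivalence at every index. Then the two spaces have the same strong shape.
\end{enumerate}
\end{fact}

In item (1), the restrictions of $H$ to simplices are exactly the data of a coherent homotopy.

For an inverse system $\mathbf{M}=(M_\lambda)$ of abelian groups, $\mathrm{lim}^s\,\mathbf{M}$ is the cohomology of the complex with terms $\prod_{\lambda_0\leq\dots\leq\lambda_s}M_{\lambda_0}$. Its differential $\delta$ is the alternating sum over omitted indices. Applying this construction to an inverse system $\mathbf{C}$ of chain complexes gives a double complex. Let $\Tot\,\mathbf{C}$ be its total complex, formed with products.

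\begin{fact}[{\cite{mp}, \cite[Chapters 17--19]{ssh}}]\label{fact:homology}
Strong homology $\sH_*(-;G)$ is a strong shape invariant homology theory on closed pairs of metrizable spaces, with $\sH_0(\pt;G)=G$. For any resolution $(P_\lambda)$ of $X$,
\[
\sH_p(X;G)=H_p\big(\Tot\,(C_*(P_\lambda;G))_\lambda\big),
\]
where $C_*$ denotes singular chains. This identification is natural for level maps of resolutions. The functor $\Tot$ takes levelwise quasi-isomorphisms to quasi-isomorphisms.
\end{fact}

In particular, if the homology of $\mathbf{C}$ is concentrated in degree $k$, then truncation gives natural isomorphisms
\begin{equation}\label{concentrated}
H_{k-s}(\Tot\,\mathbf{C})\cong\mathrm{lim}^s\,H_k(\mathbf{C}).
\end{equation}

\subsection{Coherence and triviality}
Fix an abelian group $G$. For an ideal $\mathcal{K}$ on a set $D$, let $\A_{\mathcal{K}}[G]$ be the inverse system with terms $\bigoplus_a G$ $(a\in\mathcal{K})$ and with the projections as bonding maps. A family $\langle\varphi_a:a\to G\mid a\in\mathcal{K}\rangle$ is \emph{coherent} if $\varphi_b\rest a=^*\varphi_a$ whenever $a\subseteq b$. It is \emph{trivial} if some $\psi:D\to G$ satisfies $\psi\rest a=^*\varphi_a$ for all $a$. Up to passage to a cofinal set of indices, $\A[G]$ is $\A_{\mathcal{K}}[G]$ for the ideal of subsets of $\omega\times\omega$ with finite columns, and $\A=\A[\Z]$.

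\begin{fact}[\cite{mp}; see also {\cite[\S 2]{clh}}]\label{fact:lim1}
Let $D$ be partitioned into $\aleph_0$ pieces of size $\aleph_0$. Then $\mathrm{lim}^1\A[G]=0$ if and only if every coherent $G$-valued family on the ideal of sets meeting each piece finitely is trivial.
\end{fact}

\begin{fact}[{\cite[\S II.5]{kunen}}]\label{fact:e}
There are injections $e_\beta:\beta\to\omega$ $(\beta<\omega_1)$ such that $e_\gamma\rest\beta=^*e_\beta$ whenever $\beta\leq\gamma$.
\end{fact}

\section{Separating points}\label{sec:separating}

Throughout this section $h$ is an additive homology theory on the subsets of $\R^N$, and $X\subseteq\R^N$ is a set all of whose compact subsets are countable.

\begin{theorem}\label{thm:separating}
For all distinct $x,x'\in X$, the map $h_0(\{x,x'\})\to h_0(X)$ is injective.
\end{theorem}

We study the germs of homology classes along compact subsets of the ambient space. For compact $K\subseteq\R^N$, let
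\[
F_q(K)=\colim_{O\supseteq K}\;h_q(X,X\setminus O),
\]
where $O$ ranges over the open neighborhoods of $K$ in $\R^N$. Note that $F_q(\emptyset)=0$. For compact $K'\subseteq K$ there is a restriction map $F_q(K)\to F_q(K')$, written $u\mapsto u\rest K'$. We say that $u$ \emph{vanishes on} $K'$ if $u\rest K'=0$.

\begin{lemma}\label{lem:germs}
The groups $F_q$ have the following properties.
\begin{enumerate}
\item If $u\in F_q(K)$ vanishes on $K'$, then there is an open $O\supseteq K'$ such that $u$ vanishes on every compact subset of $K\cap O$.
\item For compact $K_1,K_2$ there is an exact sequence
\[
F_{q+1}(K_1\cap K_2)\xrightarrow{\;\partial\;}F_q(K_1\cup K_2)\longrightarrow F_q(K_1)\oplus F_q(K_2),
\]
which commutes with restriction to compact subsets of $K_1$ and $K_2$.
\item If $y\notin X$ and $q\geq 1$, then $F_q(\{y\})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from the definition.

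For (2), call a pair of open sets $O_1\supseteq K_1$ and $O_2\supseteq K_2$ \emph{good} if $O_1\setminus O_2$ and $O_2\setminus O_1$ have disjoint closures. Then $X\setminus O_1$ and $X\setminus O_2$ are excisive, so (\ref{mv2}) applies to them.

Good pairs are cofinal among pairs of neighborhoods. Indeed, given open sets $V_i\supseteq K_i$, let $W=V_1\cap V_2$. The compact sets $K_i\setminus W$ are disjoint, so they have open neighborhoods $W_i\subseteq V_i$ with disjoint closures. The sets $O_i=W\cup W_i\subseteq V_i$ form a good pair. It follows that the unions of good pairs are cofinal among the neighborhoods of $K_1\cup K_2$, and that their intersections are cofinal among the neighborhoods of $K_1\cap K_2$. The colimit of (\ref{mv2}) over the good pairs is therefore the required sequence. It is natural because a good pair remains good when $K_1$ and $K_2$ shrink.

Item (3) is a form of Milnor's telescope argument \cite{milnor}. Define $\tau:X\to(0,\infty)$ by $\tau(z)=1/|z-y|$, and let
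\[
C^m=\bigcup_{n\leq m}\tau^{-1}[4n,4n+3],\qquad D^m=\bigcup_{n<m}\tau^{-1}[4n+2,4n+5].
\]
Let $C=\bigcup_m C^m$ and $D=\bigcup_m D^m$. The pairs $C,D$ and $C^m,D^m$ are excisive. We have $C\cup D=X$, while $X^m:=C^m\cup D^m$ is the result of removing from $X$ the open ball of radius $1/(4m+3)$ about $y$.

The sets $C^m$ are clopen in $C$. Hence $\colim_m h_q(C^m)\to h_q(C)$ is injective for every $q$, and by additivity it is bijective for $q\geq 0$. The same holds for $D$ and for $C\cap D$. By (\ref{mv1}) and the five lemma, the map $\colim_m h_q(X^m)\to h_q(X)$ is bijective for $q\geq 1$ and injective for $q=0$. Therefore $F_q(\{y\})=\colim_m h_q(X,X^m)=0$ for $q\geq 1$.
\end{proof}

A \emph{box complex} is a finite union of closed, possibly degenerate, coordinate boxes with rational corners. There are only countably many box complexes. The next lemma refines the classical induction showing that a continuous cohomology theory on finite-dimensional compacta vanishes if it vanishes on points.

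\begin{lemma}\label{lem:exceptional}
Let $B$ be a box complex, let $q\geq 1$, and let $u\in F_q(B)$. There is a countable set $E(u)$ such that $u$ vanishes on every compact subset of $B\setminus E(u)$.
\end{lemma}

\begin{proof}
We argue by induction on $d=\dim B$, for all $q\geq 1$ at once. If $B$ is empty there is nothing to prove.

Let $E_0=\{y\in B\mid u\rest\{y\}\neq 0\}$. By Lemma \ref{lem:germs}(1) this set is compact, and by Lemma \ref{lem:germs}(3) it is contained in $X$. Hence it is countable.

Consider the pairs of box complexes $B',B''\subseteq B$ such that $\dim(B'\cap B'')<d$ and $u$ vanishes on both $B'$ and $B''$. For each such pair, use Lemma \ref{lem:germs}(2) to choose $v_{B',B''}\in F_{q+1}(B'\cap B'')$ with
\[
\partial v_{B',B''}=u\rest(B'\cup B'').
\]
The inductive hypothesis provides countable sets $E(v_{B',B''})$. Let $E(u)$ be the union of $E_0$ and all of these sets.

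Let $K\subseteq B\setminus E(u)$ be compact. Then $u$ vanishes at each point of $K$. By Lemma \ref{lem:germs}(1) and compactness, there is a rational cubical grid such that $B$ is a union of closed faces of the grid, and $u$ vanishes on each face which lies in $B$ and meets $K$. List these latter faces without repetition as $\sigma_1,\dots,\sigma_r$, and let $B_j=\sigma_1\cup\dots\cup\sigma_j$. As $K\subseteq B_r$, it suffices to show by induction on $j$ that $u$ vanishes on $K\cap B_j$. The case $j=0$ is trivial.

Suppose that this holds for some $j<r$. By Lemma \ref{lem:germs}(1), $u$ vanishes on a box complex $B'$ with $K\cap B_j\subseteq B'\subseteq B_j$. Let $B''=\sigma_{j+1}$. Two distinct faces of dimension at most $d$ meet in dimension less than $d$, so $v=v_{B',B''}$ is defined. Since $K$ misses $E(v)$, the class $v$ vanishes on $K\cap B'\cap B''$. Finally, $K\cap B_{j+1}=(K\cap B')\cup(K\cap B'')$, so the naturality of $\partial$ gives
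\[
u\rest(K\cap B_{j+1})=\partial\big(v\rest(K\cap B'\cap B'')\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separating}]
By exactness, it suffices to show that every $w\in h_1(X,\{x,x'\})$ has boundary $0$ in $h_0(\{x,x'\})$. Choose concentric rational cubes $Q'\subsetneq Q$ with $x\in\mathrm{int}\,Q'$ and $x'\notin Q$. The shell $B=Q\setminus\mathrm{int}\,Q'$ is a box complex missing $x$ and $x'$, so $w$ determines a class $u\in F_1(B)$.

The shell is a disjoint union of uncountably many boundaries of concentric cubes. One of them, say $K$, misses $E(u)$. Then $u$ vanishes on $K$, so $w$ maps to $0$ in $h_1(X,X\setminus O)$ for some open $O\supseteq K$ missing $x$ and $x'$. By the exact sequence of a triple, $w$ comes from $h_1(X\setminus O,\{x,x'\})$. Its boundary therefore maps to $0$ in $h_0(X\setminus O)$.

But $X\setminus O$ retracts onto $\{x,x'\}$: send the points inside $K$ to $x$ and those outside to $x'$. Hence $h_0(\{x,x'\})\to h_0(X\setminus O)$ is injective, and the boundary of $w$ is $0$.
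\end{proof}

\section{Joining points}\label{sec:joining}

The following lemma is a geometric form of the fact that $\omega_1$ has cohomological dimension $2$ \cite{goblot,mitchell}. Complexes on $\omega_n$ with acyclic tails are studied by Bergfalk in \cite{tfoa}, and our complex is built on the same pattern. What we add is a map to $\R^3$ under which the tails escape every point.

\begin{lemma}\label{lem:complex}
There are a CW complex $L$, a decreasing sequence $\langle L_\alpha\mid\alpha<\omega_1\rangle$ of contractible subcomplexes, and a continuous map $f:L\to\R^3$ such that $\bigcap_{\alpha<\omega_1}f(L_\alpha)=\emptyset$.
\end{lemma}

\begin{proof}
For $0<\beta<\omega_1$ fix a cofinal set $C_\beta\subseteq\beta$, which is a singleton if $\beta$ is a successor and has order type $\omega$ otherwise. The cells of $L$ are
\begin{itemize}
\item a vertex $\beta$ for each $\beta<\omega_1$;
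\item an edge $(\xi,\beta)$ from $\xi$ to $\beta$ for each $\xi\in C_\beta$;
\item a $2$-cell $(\xi,\xi',\beta)$ for each pair $\xi<\xi'$ of consecutive elements of $C_\beta$.
\end{itemize}
For an interval $J$ of ordinals, let $L(J)$ be the union of the cells all of whose labels lie in $J$. We attach the cells by recursion on their largest label $\beta$, maintaining that $L([\alpha,\beta])$ is a contractible subcomplex for all $\alpha\leq\beta$.

At stage $\beta$, for consecutive $\xi<\xi'$ in $C_\beta$, choose an edge path from $\xi$ to $\xi'$ in the connected complex $L([\xi,\xi'])$. Attach $(\xi,\xi',\beta)$ along this path and the two edges $(\xi,\beta)$ and $(\xi',\beta)$, viewing the cell as the cone on the path with apex $\beta$.

Let $\alpha<\beta$. The complex $L([\alpha,\beta))$ is contractible, as it is an increasing union of contractible subcomplexes. We obtain $L([\alpha,\beta])$ from it by attaching, along its base, the cone on a point or a ray with vertex set $C_\beta\setminus\alpha$. Such a cone deformation retracts onto its base, so $L([\alpha,\beta])$ is contractible. This completes the recursion. The subcomplexes $L_\alpha=L([\alpha,\omega_1))$ are again increasing unions of contractible subcomplexes, and so are contractible.

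Now choose points $p_\beta\in\R^3$ $(\beta<\omega_1)$ whose coordinates are all algebraically independent over $\mathbb{Q}$. Let $f(\beta)=p_\beta$, extend $f$ linearly over the edges, and extend it over each cell $(\xi,\xi',\beta)$ by coning linearly from $p_\beta$. Then $f(L_\alpha)$ is covered by the planes spanned by triples of points $p_\beta$ with indices $\beta\geq\alpha$.

A point belonging to every $f(L_\alpha)$ would thus lie on four planes spanned by pairwise disjoint triples. The $4\times 4$ determinant of the coefficients of the equations of these planes would then be $0$. This determinant is a polynomial over $\Z$ in the coordinates of the twelve points. It is not the zero polynomial, as the four face planes of a tetrahedron show. This contradicts algebraic independence.
\end{proof}

\begin{theorem}\label{thm:joining}
Suppose that $X\subseteq\R^4$ and that every compact subset of $\R^4\setminus X$ is countable. Then all points of $X$ determine the same strong shape morphism $\pt\to X$.
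\end{theorem}

\begin{proof}
Let $x\neq x'$ be points of $X$. After an affine change of coordinates, $x=(0,0)$ and $x'=(0,1)$ in $\R^3\times\R$. For $z\in\R^3$ define a path from $x$ to $x'$ by
\[
\gamma_z(t)=\big(t(1-t)z,\,t\big)\qquad(0\leq t\leq 1).
\]
Each point other than $x$ and $x'$ lies on at most one of these paths.

Let $\Lambda$ consist of the finite nonempty sets of open neighborhoods of $X$, ordered by inclusion, and let $U_\lambda=\bigcap\lambda$. Then $\Lambda$ is directed and cofinite, and $(U_\lambda)_{\lambda\in\Lambda}$ is a resolution of $X$.

The set $\R^4\setminus U_\lambda$ is $\sigma$-compact and disjoint from $X$, so it is countable. Hence only countably many of the paths $\gamma_z$ leave $U_\lambda$. By Lemma \ref{lem:complex}, there is a least $\alpha(\lambda)<\omega_1$ such that
\begin{equation}\label{tail}
\gamma_{f(\ell)}([0,1])\subseteq U_\lambda\quad\text{for all }\ell\in L_{\alpha(\lambda)}.
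\end{equation}
Clearly $\lambda\leq\mu$ implies $\alpha(\lambda)\leq\alpha(\mu)$.

We construct, one skeleton at a time, a continuous map $g:|\Lambda|\to L$ with $g(\sigma)\subseteq L_{\alpha(\min\sigma)}$ for every simplex $\sigma$. Send each vertex $\lambda$ to any point of $L_{\alpha(\lambda)}$. If $g$ has been defined on the proper faces of $\sigma$, then by monotonicity it maps them into $L_{\alpha(\min\sigma)}$. That complex is contractible, so $g$ extends over $\sigma$ within it.

By (\ref{tail}), the homotopy $H(p,t)=\gamma_{f(g(p))}(t)$ satisfies the hypotheses of Fact \ref{fact:shape}(1).
\end{proof}

\begin{proof}[Proof of the Main Theorem and Main Corollary]
A Bernstein set satisfies the hypotheses of both Theorem \ref{thm:separating} and Theorem \ref{thm:joining}. The latter gives item (1). The former gives item (2), because $h_0(\{x,x'\})=h_0(\pt)\oplus h_0(\pt)$. A strong shape invariant theory cannot distinguish two maps which determine the same strong shape morphism, so no nontrivial additive theory is strong shape invariant. The corollary now follows from Fact \ref{fact:homology}.
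\end{proof}

The Steenrod--Sitnikov homology $H^{\mathrm{SS}}_*(X)$ is the colimit of the integral Steenrod homology groups of the compact subsets of $X$. It is additive, so the Main Theorem applies to it. The problem of its strong shape invariance, emphasized by Sklyarenko, is discussed by Melikhov in \cite{melikhov}. On subsets of Euclidean space, even the isomorphism types of these groups fail to be invariant.

\begin{corollary}\label{cor:ss}
There are sets $X_0,X_1\subseteq\R^5$ of the same strong shape with $H^{\mathrm{SS}}_1(X_0)\cong\Z$ and $H^{\mathrm{SS}}_1(X_1)=0$.
\end{corollary}

\begin{proof}
Let $X\subseteq\R^4\subseteq\R^5$ be Bernstein in $\R^4$, and keep the notation of the proof of Theorem \ref{thm:joining}. Let $J_0$ be a simple polygonal loop at $x$, and let $J_1$ be a polygonal arc from $x$ to $x'$, each otherwise disjoint from $\R^4$. Put $X_i=X\cup J_i$. The system $(U_\lambda\cup J_i)_{\lambda\in\Lambda}$ runs through the open neighborhoods of $X_i$ in the ANR $\R^4\cup J_i$, so it resolves $X_i$.

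For $P$ equal to $\{0\}$, $\{1\}$, or $[0,1]$, form $M^P_\lambda$ by attaching $L_{\alpha(\lambda)}\times P\times[0,1]$ to $U_\lambda$ along the map
\[
(\ell,t,0)\mapsto x,\qquad(\ell,t,1)\mapsto\gamma_{f(\ell)}(t).
\]
Inclusion and the collapse of the first coordinate give level maps
\[
U_\lambda\cup J_0\longleftarrow M^{\{0\}}_\lambda\longrightarrow M^{[0,1]}_\lambda\longleftarrow M^{\{1\}}_\lambda\longrightarrow U_\lambda\cup J_1.
\]
Each space $L_{\alpha(\lambda)}\times P$ is contractible, so these maps are homotopy equivalences by the gluing lemma for adjunction spaces. By Fact \ref{fact:shape}(2), $X_0$ and $X_1$ have the same strong shape.

The sets $C\cup J_i$, for compact $C\subseteq X$ containing $x$ and $x'$, are cofinal among the compact subsets of $X_i$. Such a $C$ is countable, so its first Steenrod homology group is $0$. The sequence of the pair $(C\cup J_i,C)$ then identifies $H_1(C\cup J_i)$ with the kernel of a map $\Z\to H_0(C)$. For $i=0$ this map is zero. For $i=1$ it sends a generator to $[x']-[x]$, and is injective because $C$ retracts onto $\{x,x'\}$. Passing to the colimit finishes the proof.
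\end{proof}

The same mechanism is visible in condensed mathematics. There is a natural map from the sheaf cohomology of a space $Y$ to the cohomology of its condensed set $\underline{Y}$, and it is an isomorphism for compact Hausdorff $Y$ \cite[Theorem 3.2]{scholze}. The filtration by zero-dimensional sets in the next proof goes back to Smirnov.

\begin{proposition}\label{prop:condensed}
If $Y\subseteq\R^4$ is a Bernstein set, then $H^3(Y;\Z)\neq 0$, but the map $H^3(Y;\Z)\to H^3(\underline{Y};\Z)$ is zero.
\end{proposition}

\begin{proof}
The sheaf cohomology of a subset of a metrizable space is the colimit of that of its open neighborhoods \cite[\S II.10]{bredon}. Fix $x\notin Y$. Each open neighborhood of $Y$ in $\R^4\setminus\{x\}$ has countable complement, so it contains a sphere centered at $x$. The generator of $H^3(\R^4\setminus\{x\};\Z)$ therefore has nonzero restriction to $Y$.

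Choose reals $r_\beta$ $(\beta<\omega_1)$ in distinct cosets of $\mathbb{Q}$. Let $D_\alpha=\bigcup_{\beta\geq\alpha}(r_\beta+\mathbb{Q})$ and $Y_\alpha=Y\cap(\R\setminus D_\alpha)^4$. These are increasing zero-dimensional subspaces of $Y$. Each compact subset of $Y$ is countable and so lies in one of them. Hence $\underline{Y}$ is the filtered colimit of the $\underline{Y_\alpha}$, and $R\Gamma(\underline{Y};\Z)=R\!\lim_\alpha R\Gamma(\underline{Y_\alpha};\Z)$.

By naturality, the comparison map for $Y$ factors through $R\!\lim_\alpha R\Gamma(Y_\alpha;\Z)$. The sheaf cohomology of $Y_\alpha$ is concentrated in degree $0$, so the third cohomology group of this object is $\mathrm{lim}^3_{\alpha<\omega_1}H^0(Y_\alpha;\Z)$. By Goblot's theorem \cite{goblot}, $\mathrm{lim}^3$ vanishes on all systems indexed by $\omega_1$.
\end{proof}

\section{The case of the real line}\label{sec:line}

We now prove Theorem \ref{thm:line}. Fix a nonzero abelian group $G$, and let $s\in\{1,2\}$ be as in that theorem. Fix also a set $S\subseteq 2^\omega$ and distinct points $y_\xi\in S$ $(\xi<\omega_1)$ such that
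\begin{equation}\tag{$\dagger$}\label{dagger}
\text{each compact subset of $S$ contains only countably many of the $y_\xi$.}
\end{equation}
Any Bernstein set will serve as $S$. Note that (\ref{dagger}) implies $S\neq 2^\omega$.

Let $T=2^{<\omega}$. For $y\in 2^\omega$, let $\br(y)\subseteq T$ be the set of initial segments of $y$. For $a\subseteq T$, let $[a]$ be the set of $y\in 2^\omega$ all of whose initial segments have extensions in $a$. Then $[a]$ is compact and $[a\cup b]=[a]\cup[b]$. By K\H{o}nig's lemma, $[a]$ is empty if and only if $a$ is finite. If $y\notin[a]$, then $a\cap\br(y)$ is finite. We work with the ideals
\[
\I=\{a\subseteq T\mid[a]\subseteq S\},\qquad\J=\{a\subseteq\omega\times T\mid a(n)\in\I\text{ for all }n\}.
\]
Let $\A^{(n)}$ be the $\J$-indexed system with terms $\bigoplus_{a(n)}G$. It is a direct summand of $\A_\J[G]$.

\begin{theorem}\label{thm:algebra}
The map $\bigoplus_n\mathrm{lim}^s\A^{(n)}\to\mathrm{lim}^s\A_\J[G]$ is not surjective.
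\end{theorem}

We prove this first, and then realize the system $\A_\J[G]$ topologically. Call a function on a subset of $\omega\times T$ \emph{columnwise finite} if its support has finite columns. Write $\varphi\approx\psi$ if $\varphi$ and $\psi$ agree outside finitely many columns.

\subsection{Propagating triviality}

\begin{lemma}\label{lem:propagate}
Suppose that $\mathrm{lim}^1\A[G]=0$.
\begin{enumerate}
\item Every coherent family $\langle\varphi_a\mid a\in\I\rangle$ is trivial.
\item Suppose that functions $z_a:a\to G$ $(a\in\J)$ satisfy $z_b\rest a\approx z_a$ whenever $a\subseteq b$. Then some $z:\omega\times T\to G$ satisfies $z\rest a\approx z_a$ for all $a\in\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix $y\in S$, and partition $T$ according to the length of the longest common initial segment of a node with $y$. The sets meeting each piece finitely form an ideal $\I_y$. Each $a\in\I_y$ has $[a]\subseteq\{y\}$, so $\I_y\subseteq\I$. By Fact \ref{fact:lim1}, some $\psi_y:T\to G$ trivializes the family on $\I_y$.

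We claim that for some $m$ we have $\varphi_a=^*\psi_y\rest a$ for all $a\in\I$ consisting of extensions of $y\rest m$. If not, choose a counterexample $a_m$ for each $m$, and let $a=\bigcup_m a_m$. Then $[a]\subseteq\{y\}\cup\bigcup_m[a_m]$, so $a\in\I$. By coherence, we can pick $t_m\in a_m$ with $\varphi_a(t_m)\neq\psi_y(t_m)$. The set $a'=\{t_m\mid m<\omega\}$ is an infinite member of $\I_y$. Thus $\varphi_a\rest a'=^*\varphi_{a'}=^*\psi_y\rest a'$, a contradiction.

Call $t\in T$ \emph{good} if a single function trivializes the family on all $a\in\I$ consisting of extensions of $t$. We have shown that each $y\in S$ has a good initial segment. The minimal good nodes are pairwise incomparable, so some $\psi:T\to G$ agrees above each of them with such a function. If $a\in\I$, then by compactness there are finitely many minimal good nodes such that each point of $[a]$ extends one of them. By K\H{o}nig's lemma, all but finitely many nodes of $a$ extend one of them as well. Hence $\varphi_a=^*\psi\rest a$.

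For (2), note that every set with finite columns is in $\J$, and that on such sets $\approx$ coincides with $=^*$. By Fact \ref{fact:lim1}, some $z$ trivializes the $z_a$ indexed by these sets. Suppose that $z$ and $z_a$ differ in infinitely many columns, for some $a\in\J$. Pick one point of disagreement from each such column to form $a'\subseteq a$. Then $z_a\rest a'=^*z_{a'}=^*z\rest a'$, a contradiction.
\end{proof}

\subsection{Defining a cocycle}
The cocycle below adapts an idea from the proof in \cite{blh} that $\mathrm{lim}^1$ is nonzero for the analogue of $\A$ on $\omega\times\omega_1$: a coherent sequence on $\omega_1$ is spread over countably many columns. Our columns are countable, so we replace each countable ordinal by a branch of $T$. This raises the degree of the class by one.

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
It suffices to find an $(s-1)$-cochain $u$ of columnwise finite functions such that $\delta u$ consists of finitely supported functions, but is not a coboundary in $\A_\J[G]$. Indeed, the projection of $\delta u$ to each $\A^{(n)}$ is then the coboundary of the $n^{\mathrm{th}}$ column of $u$. On the other hand, a class in the image of $\bigoplus_n\mathrm{lim}^s\A^{(n)}$ is zero if all of its projections are.

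\smallskip
\noindent\emph{Case 1: $\mathrm{lim}^1\A[G]\neq 0$.} Fix $y\notin S$ and let $D=\omega\times\br(y)$. The sets $a\cap D$ $(a\in\J)$ are exactly the subsets of $D$ with finite columns. Let $\langle\varphi_a\rangle$ be a nontrivial coherent family on these, and let $u_a$ be the extension of $\varphi_{a\cap D}$ to $a$ by zeros. Then $\delta u$ consists of finitely supported functions. If $\delta u=\delta w$ with each $w_a$ finitely supported, then the functions $u_a-w_a$ have a common extension. It trivializes $\langle\varphi_a\rangle$, a contradiction.

\smallskip
\noindent\emph{Case 2: $\mathrm{lim}^1\A[G]=0$.} Fix a nonzero $g\in G$ and injections $e_\beta$ as in Fact \ref{fact:e}. For $\beta\leq\gamma<\omega_1$, define $\Phi^\gamma_\beta:\omega\times T\to G$ by
\[
\Phi^\gamma_\beta(n,t)=\begin{cases} g&\text{if }t\in\br(y_\xi)\text{ for some }\xi<\beta\text{ with }e_\gamma(\xi)=n,\\ 0&\text{otherwise,}\end{cases}
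\]
and write $\Phi_\beta$ for $\Phi^\beta_\beta$. Since $e_\gamma\rest\beta=^*e_\beta$, we have $\Phi^\gamma_\beta\approx\Phi_\beta$.

For $a\in\J$, let $\beta(a)$ be the least $\beta$ such that $y_\xi\notin[a(n)]$ for all $n$ and all $\xi\geq\beta$. By (\ref{dagger}) this is a countable ordinal, and it is monotone in $a$. For $a\subseteq b$ in $\J$, let
\[
u_{ab}=\Big(\Phi^{\beta(b)}_{\beta(b)}-\Phi^{\beta(b)}_{\beta(a)}\Big)\rest a.
\]
Column $n$ of $u_{ab}$ is either zero or supported on $a(n)\cap\br(y_\xi)$ for a single $\xi\geq\beta(a)$. Hence $u_{ab}$ is columnwise finite. Moreover,
\begin{equation}\label{uapprox}
u_{ab}\approx(\Phi_{\beta(b)}-\Phi_{\beta(a)})\rest a.
\end{equation}
Thus $(\delta u)_{abc}=u_{bc}\rest a-u_{ac}+u_{ab}$ is columnwise finite and vanishes outside finitely many columns. In other words, it is finitely supported.

Suppose for a contradiction that $\delta u=\delta w$, with each $w_{ab}$ finitely supported. For $p\in a\in\J$, put $v_a(p)=(u-w)_{\{p\}a}(p)$. The cocycle identity for $u-w$ at $\{p\}\subseteq a\subseteq b$ gives
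\begin{equation}\label{veq}
v_b\rest a-v_a=u_{ab}-w_{ab}.
\end{equation}
The right side is columnwise finite. For each $n$, the family $\langle v_{\{n\}\times d}\mid d\in\I\rangle$ is therefore coherent. By Lemma \ref{lem:propagate}(1), a single $\psi:\omega\times T\to G$ trivializes all of these families. Replacing $v_a$ by $v_a-\psi\rest a$ preserves (\ref{veq}). After this change each $v_a$ is columnwise finite, as one sees by applying (\ref{veq}) to $\{n\}\times a(n)\subseteq a$.

Let $z_a=\Phi_{\beta(a)}\rest a-v_a$. By (\ref{uapprox}) and (\ref{veq}), we have $z_b\rest a\approx z_a$ whenever $a\subseteq b$. Let $z$ be given by Lemma \ref{lem:propagate}(2), and put
\[
E_n=\{\xi<\omega_1\mid z(n,t)=g\text{ for all but finitely many }t\in\br(y_\xi)\}.
\]

\begin{claim}
For each $\beta<\omega_1$, we have $E_n\cap\beta=e_\beta^{-1}\{n\}$ for all but finitely many $n$.
\end{claim}

\begin{proof}
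Otherwise, there are an infinite $N\subseteq\omega$ and ordinals $\xi_n<\beta$ $(n\in N)$ such that $\xi_n$ belongs to exactly one of $E_n$ and $e_\beta^{-1}\{n\}$. Let
\[
a=\bigcup_{n\in N}\{n\}\times\br(y_{\xi_n}).
\]
Then $a\in\J$, and $\gamma=\beta(a)$ satisfies $\xi_n<\gamma\leq\beta$ for all $n\in N$.

For all but finitely many $n\in N$, the functions $z$ and $z_a$ agree on column $n$ of $a$. Since $v_a$ is columnwise finite, $z$ then agrees with $\Phi_\gamma$ at all but finitely many points of that column. On that column, $\Phi_\gamma$ is constantly $g$ if $e_\gamma(\xi_n)=n$. Otherwise it is finitely supported there, because distinct branches have finite intersection. So for all but finitely many $n\in N$ we have $\xi_n\in E_n$ if and only if $e_\gamma(\xi_n)=n$.

But $e_\gamma^{-1}\{n\}=e_\beta^{-1}\{n\}\cap\gamma$ for all but finitely many $n$. This contradicts the choice of the $\xi_n$.
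\end{proof}

By the claim, there are an $m<\omega$ and an unbounded set $W\subseteq\omega_1$ such that $E_n\cap\beta=e_\beta^{-1}\{n\}$ for all $n\geq m$ and $\beta\in W$. The functions $e_\beta$ are injective, so $|E_n|\leq 1$ for $n\geq m$, and $E=\bigcup_{n\geq m}E_n$ is countable. Injectivity also gives $|\beta\setminus E|\leq m$ for every $\beta\in W$. Hence $\omega_1\setminus E$ is finite, which is absurd.
\end{proof}

\subsection{The spaces}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Identify $2^\omega$ with the middle-thirds Cantor set on the first axis of $\R^{k+1}$. For $t\in T$, let $I_t$ be the corresponding closed interval of length $3^{-|t|}$. Let $\Sigma_t$ be the round $k$-sphere of radius $3^{-|t|}/12$ centered at the midpoint of $I_t$. Define
\[
X=(2^\omega\setminus S)\cup\bigcup_{t\in T}\Sigma_t,
\]
and let $X_t$ be the set of points of $X$ whose first coordinate lies in $I_t$. The sets $\Sigma_t$ and $X_t$ are clopen in $X$. For $y\in 2^\omega\setminus S$, the sets $X_{y\rest m}$ form a neighborhood base at $y$.

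Let $a\in\I$, and let $\hat a$ be its closure under initial segments. Since $[a]\subseteq S$, the space $X$ is partitioned into the spheres $\Sigma_t$ for $t\in\hat a$, and the sets $X_t$ for $t$ minimal outside $\hat a$. Let $P_a$ be obtained from $X$ by collapsing each of these pieces to a point, except for the spheres $\Sigma_t$ with $t\in a$. It is a topological sum of spheres and points. For $a\subseteq b$, the quotient map $X\to P_a$ factors through $P_b$.

These maps form a resolution of $X$. Condition (R2) holds because they are surjective. For (R1), fix an open cover of $X$, and let $a$ consist of the nodes $t$ such that $X_t$ lies in no member of the cover. Then $a=\hat a$ and $[a]\subseteq S$, and each collapsed piece lies in a member of the cover. So the cover is refined by one pulled back from $P_a$.

The same argument shows that the spaces $\coprod_n P_{a(n)}$ $(a\in\J)$ resolve $X\times\omega$. For each $n$ the spaces $P_{a(n)}$ $(a\in\J)$ resolve $X$, and the inclusion of the $n^{\mathrm{th}}$ summand is resolved by the evident level map.

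Choose a base point in each $\Sigma_t$, and retract each uncollapsed sphere to its base point. These retractions commute with the bonding maps and with the inclusions of summands. They therefore split the singular chain complexes naturally. The kernel of the retraction on the chains of $\coprod_n P_{a(n)}$ has homology $\bigoplus_a G$, concentrated in degree $k$, and the bonding maps induce the projections. The corresponding kernel for $P_{a(n)}$ has homology $\bigoplus_{a(n)}G$ in degree $k$.

By Fact \ref{fact:homology} and (\ref{concentrated}), the map
\[
\bigoplus_\omega\sH_{k-s}(X;G)\to\sH_{k-s}(X\times\omega;G)
\]
thus has the map of Theorem \ref{thm:algebra} as a direct summand. Hence it is not surjective.
\end{proof}

\begin{remark}\label{rem:cohen}
Suppose that $\mathfrak{b}=\aleph_1$. Let $S$ be the set of sequences with infinitely many ones, which is homeomorphic to ${}^\omega\omega$. An unbounded $<^*$-increasing $\omega_1$-sequence then satisfies (\ref{dagger}). The resulting space $X$ is $\sigma$-compact, and it is countable when $k=0$. This applies in the Cohen model of \cite{bhlh}. There all the groups $\mathrm{lim}^n\A$ $(n>0)$ vanish, yet strong homology fails to be additive in degree $-2$ on the countable subsets of $\R$, and in degree $0$ on the $\sigma$-compact subsets of $\R^3$.
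\end{remark}

\section{Conclusion}\label{sec:conclusion}

The number $4$ in the Main Theorem comes from two dimensions for the complex $L$, one for general position, and one for the paths. By Theorem \ref{thm:line}, strong homology fails to be additive in lower dimensions too, but some other theory might succeed there.

\begin{question}
Is it consistent that some nontrivial homology theory on the subsets of $\R^3$ is both additive and strong shape invariant?
\end{question}

Our \textsf{ZFC} examples are built with the axiom of choice, and they do not address the part of \cite[Question 7.2]{svhdl} which concerns Polish spaces. Remark \ref{rem:cohen} gives definable examples, but only under an additional hypothesis.

\begin{question}
Is there, provably in \textsf{ZFC}, an analytic subset of a Euclidean space with two points satisfying items (1) and (2) of the Main Theorem?
\end{question}

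Lastly, the strong shape equivalence in Corollary \ref{cor:ss} is constructed from a zigzag of inverse systems, not from a map between the two spaces. Our arguments therefore leave room for a weaker form of invariance.

\begin{question}
Suppose that a continuous map between arbitrary subsets of Euclidean spaces is a strong shape equivalence. Must it induce isomorphisms of Steenrod--Sitnikov homology groups?
\end{question}

\end{document}
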